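\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bn}{\overline{\nabla}}
\newcommand{\bg}{\overline{g}}
\newcommand{\bR}{\overline{R}}
\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Volume growth via gradient flows]{Volume growth of submanifolds in shrinking Ricci solitons via gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the volume estimates of Cheng, Vieira and Zhou for a properly immersed submanifold with bounded weighted mean curvature in a shrinking gradient Ricci soliton. The polynomial upper bound, with the same exponent and constant, is a change of variables under the gradient flow of the potential on the submanifold. The linear lower bound follows by counting disjoint balls whose centers move with the ambient gradient flow. No Sobolev inequality and no iteration is used. The lower bound holds for every weight with bounded Hessian on a manifold of bounded geometry.
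\end{abstract}

\maketitle

\section{Introduction}

Self-shrinkers of the mean curvature flow are the critical points of volume with respect to the Gaussian weight $e^{-|x|^2/4}$. More generally, a function $f$ on a Riemannian manifold $(M,\bg)$ assigns to each submanifold $\Sigma$ a weighted mean curvature vector $\bH_f=\bH+(\bn f)^\perp$. The condition that $|\bH_f|$ be bounded covers $f$-minimal submanifolds as well as the solutions of the Gaussian isoperimetric problem studied by McGonagle-Ross \cite{MR}. We are interested in the volume of such submanifolds when $(M,\bg,f)$ is a shrinking gradient Ricci soliton, normalized by
\begin{equation}\label{soliton}
\overline{Ric}+\bn^2f=\tfrac12\bg,\qquad \bR+|\bn f|^2=f .
\end{equation}

Ding-Xin \cite{DX} showed that properly immersed self-shrinkers have at most Euclidean volume growth. Cheng-Zhou \cite{CZ1} deduced this from differential inequalities for the potential, and Cheng-Mejia-Zhou \cite{CMZ} applied their criterion to $f$-minimal submanifolds of solitons with convex potential. The case of bounded $|\bH_f|$ is due to Cheng-Vieira-Zhou \cite{CVZ}, whose main result has two halves, an upper and a lower estimate. This article gives simpler proofs of both. The upper estimate rests on the following statement.

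\begin{theorem}[{\cite[Theorem 1.1]{CVZ}}]\label{th-abstract}
Let $f$ be a proper nonnegative $C^2$ function on a Riemannian manifold $(X,g)$. Suppose that
\begin{equation}\label{hyp}
\Delta f-\alpha|\nabla f|^2+\beta f\le a\qquad\text{and}\qquad \Delta f\le a
\end{equation}
for constants $\alpha>0$, $\beta>0$ and $a$. Put $D_r=\{2\sqrt f\le\sqrt{2\beta}\,r\}$. Then
\begin{itemize}
\item[(i)] $\Vol(D_r)\le e^{\alpha\beta/2}\,r^{2\alpha a/\beta}\int_{D_r}e^{-\alpha f}$ for $r\ge1$;
\item[(ii)] $\int_Xe^{-\alpha f}<\infty$;
\item[(iii)] $\Vol(D_r)\le Cr^{2\alpha a/\beta}$ for $r\ge1$, with $C=e^{\alpha\beta/2}\int_Xe^{-\alpha f}$.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{CVZ}}]\label{th-upper}
Let $\Sigma^n$, $n<m$, be properly immersed in a complete soliton $(M^m,\bg,f)$ satisfying \eqref{soliton}. Suppose that $|\bH_f|$ is bounded and that $\tr_{\Sigma^\perp}\bn^2f\ge k/2$ for a constant $k$. Set
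\[
b=\inf_\Sigma\big(\bR+|(\bn f)^\perp|^2\big),\qquad
l=m-k-b-\inf_\Sigma\big(\bR+|\bH|^2\big)+\sup_\Sigma|\bH_f|^2 .
\]
Then $l\ge0$, and
\begin{itemize}
\item[(i)] $\Vol(\{x\in\Sigma;\ 2\sqrt f\le r\})\le Cr^l$ for $r\ge1$, where the constant $C=e^{\frac18+\frac b2}\int_\Sigma e^{-f/2}$ is finite;
\item[(ii)] $\int_\Sigma e^{-f}<\infty$;
\item[(iii)] for each $p\in M$, $\Vol(B^M_r(p)\cap\Sigma)\le 2^lCr^l$ for all large $r$.
\end{itemize}
\end{theorem}

The proof of Theorem \ref{th-abstract} in \cite{CVZ} differentiates a weighted integral over $D_r$, applies Stokes' theorem at regular values of $f$ and passes to the remaining values by continuity. Finiteness of the weighted volume is then obtained from a recursion over the shells $D_r\setminus D_{r-1}$ and an infinite product. The later extensions by Ancari-Miranda \cite{AM} and Tavares-Zhou \cite{TZ} follow the same scheme. Pessoa-Pigola-Setti \cite{PPS} recently obtained finiteness of the weighted volume under a weaker hypothesis, using parabolicity and Khasminskii's theorem on invariant measures.

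We use instead one pointwise bound for the Jacobian of the flow of $-\nabla f$. A change of variables turns it into the family of inequalities \eqref{scale}, and the theorem is read off from two members of this family. The family itself, and the convex combination of the hypotheses \eqref{hyp} behind it, come from \cite{CVZ}. Following a weighted Jacobian along curves is the device of Perelman's reduced volume \cite{P}; see also Chan-Ma-Zhang \cite{ChMZ}, where a gradient flow is used to estimate the volume of expanding solitons.

We turn to the lower estimate, where the simplification is larger. Munteanu-Wang \cite{MW} proved that a noncompact shrinking soliton has at least linear volume growth. Their method was carried over to self-shrinkers by Li-Wei \cite{LW}, to $f$-minimal submanifolds by Wei \cite{W}, and to the present setting in \cite{CVZ}. As there, \emph{bounded geometry} means that the sectional curvature is at most $K$ and the injectivity radius is at least $i_0$, for some $K,i_0>0$.

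\begin{theorem}[{\cite[Theorem 1.5]{CVZ}}]\label{th-lower}
Let $(M^m,\bg,f)$ be a complete soliton of bounded geometry satisfying \eqref{soliton}, and let $\Sigma^n$ be a noncompact properly immersed submanifold with $|\bH_f|$ bounded. Then for each $p\in M$ there are $c>0$ and $r_0$ such that
\begin{equation}\label{linear}
\Vol(B^M_r(p)\cap\Sigma)\ge cr\qquad\text{for all } r\ge r_0 .
\end{equation}
\end{theorem}

If $|\bH|$ is bounded, balls of a fixed small radius centered on $\Sigma$ contain a definite amount of volume, and linear growth follows by counting disjoint balls; compare Cheung-Leung \cite{CL}. In Theorem \ref{th-lower} the available bound on $|\bH|$ grows linearly with the distance, so this argument does not apply. The proof in \cite{CVZ} relies on a logarithmic Sobolev inequality derived from the Hoffman-Spruck inequality \cite{HS}. A first argument by contradiction, with a selection of dyadic annuli, shows that the volume is infinite. A second, with differential inequalities for the volume and an induction over unit annuli, gives linear growth.

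Our observation is that counting balls does work if the centers move with the flow of $-\bn f$ and the volume is averaged in time (Proposition \ref{prop-ball}). This needs only the divergence theorem and Hessian comparison, and it replaces all the steps just listed. The soliton equation serves only to bound $\bn^2f$, so we obtain more.

\begin{theorem}\label{th-general}
Let $M$ be a complete manifold of bounded geometry and $f$ a smooth function with $-\Lambda\bg\le\bn^2f\le\Lambda\bg$. Let $\Sigma^n$ be a noncompact properly immersed submanifold with $|\bH_f|\le\Lambda$. Then \eqref{linear} holds, with $c>0$ depending only on $n$, $K$, $i_0$ and $\Lambda$.
\end{theorem}

\begin{remark}
Theorem \ref{th-general} applies to self-shrinkers, self-expanders and translators in $\mathbb R^m$ at once. For translating hypersurfaces, linear growth is due to Guang \cite{G}.
\end{remark}

The idea of Proposition \ref{prop-ball} is borrowed from mean curvature flow. Its proof adapts Huisken's monotonicity computation \cite{H}, and its statement is an analogue of Brakke's clearing out lemma \cite{B} and of the mean value inequality in Ecker's book \cite{E}. We prove it directly, without using those results. A related packing of balls was used for steady Ricci solitons by Bamler-Chan-Ma-Zhang \cite{BCMZ}.

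Section \ref{sec-prelim} fixes notation and states the two facts on solitons that we quote. Theorem \ref{th-abstract} is proved in Section \ref{sec-abstract}, Theorem \ref{th-upper} in Section \ref{sec-upper}, and Theorems \ref{th-lower} and \ref{th-general} in Section \ref{sec-lower}.

\section{Preliminaries}\label{sec-prelim}

All manifolds are connected and have no boundary. Barred quantities belong to $M$ and unbarred ones to the induced metric of $\Sigma$. In particular $\bR$ is the scalar curvature of $M$. We write $\top$ and $\perp$ for the tangential and normal projections, and $\tr_\Sigma$ and $\tr_{\Sigma^\perp}$ for the corresponding traces. The closed ball of $M$ with center $p$ and radius $r$ is $B^M_r(p)$, and $B^M_r(p)\cap\Sigma$ stands for its preimage in $\Sigma$. This set is compact when $M$ is complete and the immersion is proper. Integrals are taken with respect to the unweighted Riemannian measure.

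Let $e_1,\dots,e_n$ be a local orthonormal frame of $\Sigma$. The mean curvature vector is $\bH=\sum_i(\bn_{e_i}e_i)^\perp$, so every vector field $Y$ on $M$ satisfies
\begin{equation}\label{div}
\dv(Y^\top)=\sum_i\langle\bn_{e_i}Y,e_i\rangle+\langle\bH,Y^\perp\rangle\qquad\text{on }\Sigma .
\end{equation}

Now let $(M,\bg,f)$ be complete and satisfy \eqref{soliton}. Taking the trace gives $\overline\Delta f=\frac m2-\bR$. Like \cite{CVZ}, we use two standard results. By Chen \cite{C}, $\bR\ge0$, and hence $f\ge0$. By Cao-Zhou \cite{CaZ}, for each $p\in M$ there is a constant $c_p$ with
\begin{equation}\label{potential}
\big|2\sqrt f-d_M(p,\cdot)\big|\le c_p\qquad\text{on }M .
\end{equation}

\section{Proof of Theorem \ref{th-abstract}}\label{sec-abstract}

\begin{proof}[Proof of Theorem \ref{th-abstract}]
Let $\Psi_t$ be the flow of the $C^1$ vector field $-\nabla f$. The sets $D_r$ are compact and $f$ does not increase along the flow. So for all $t\ge0$, $\Psi_t$ is defined on $X$, is a $C^1$ diffeomorphism onto its image, and maps $D_r$ into $D_r$. Its Jacobian $J_t$ satisfies $\partial_t\log J_t=-(\Delta f)\circ\Psi_t$.

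Given $s\in(0,1]$, let $\sigma(t)=se^{\beta t/\alpha}$ and define $T\geq 0$ by $\sigma(T)=1$. For $0\le t\le T$, the hypotheses \eqref{hyp} give
\begin{multline*}
\partial_t\big(\log J_t-\alpha\sigma\, f\circ\Psi_t\big)\\
=-\big[\sigma(\Delta f-\alpha|\nabla f|^2+\beta f)+(1-\sigma)\Delta f\big]\circ\Psi_t\ \ge\ -a .
\end{multline*}
Put $\nu=\alpha a/\beta$, so that $e^{-aT}=s^\nu$. Integration in $t$ yields $s^\nu e^{-s\alpha f}\le J_T\,e^{-\alpha f\circ\Psi_T}$. Changing variables, we get
\begin{equation}\label{scale}
s^\nu\int_{D_r}e^{-s\alpha f}\le\int_{\Psi_T(D_r)}e^{-\alpha f}\le\int_{D_r}e^{-\alpha f}.
\end{equation}

Take $s=r^{-2}$. Then $s\alpha f\le\alpha\beta/2$ on $D_r$, which proves (i).

Take $s=\frac12$ and write $y=e^{-\alpha f/2}$. Then $\int_{D_r}y\le2^\nu\int_{D_r}y^2$, that is,
\[
\int_{D_r}y\le\int_{D_r}y\,(2^{\nu+1}y-1).
\]
The last integrand is negative outside a compact set, so the right side is bounded above independently of $r$. Since $e^{-\alpha f}\le y$, this proves (ii). Statement (iii) follows from (i) and (ii).
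\end{proof}

\section{Upper estimate of volume growth}\label{sec-upper}

The reduction to Theorem \ref{th-abstract} is the computation of \cite{CVZ}, arranged as a single identity.

\begin{proof}[Proof of Theorem \ref{th-upper}]
The function $h=f|_\Sigma-b$ is proper by \eqref{potential}. By \eqref{soliton},
\begin{equation}\label{gradh}
h-|\nabla h|^2=\bR+|(\bn f)^\perp|^2-b\ge0,
\end{equation}
and in particular $h\ge0$. Formula \eqref{div} with $Y=\bn f$ reads
\[
\Delta h=\tfrac m2-\bR-\tr_{\Sigma^\perp}\bn^2f+\langle\bH,(\bn f)^\perp\rangle .
\]
Since $2\langle\bH,(\bn f)^\perp\rangle+|(\bn f)^\perp|^2=|\bH_f|^2-|\bH|^2$, we obtain
\[
2\Delta h+\big(h-|\nabla h|^2\big)=m-2\tr_{\Sigma^\perp}\bn^2f-b-\big(\bR+|\bH|^2\big)+|\bH_f|^2\le l .
\]
In view of \eqref{gradh}, $h$ satisfies both inequalities \eqref{hyp} with $\alpha=\beta=\frac12$ and $a=\frac l2$. At a minimum point of $h$ we find $l\ge2\Delta h\ge0$. By Theorem \ref{th-abstract}, $C=e^{1/8}\int_\Sigma e^{-h/2}$ is finite and $\Vol(\{2\sqrt h\le r\})\le Cr^l$ for $r\ge1$. As $0\le h\le f$, (i) and (ii) follow. Finally $B^M_r(p)\subset\{2\sqrt f\le2r\}$ for $r\ge c_p$ by \eqref{potential}, which gives (iii).
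\end{proof}

\section{Lower estimate of volume growth}\label{sec-lower}

Let $M$, $f$ and $\Sigma$ be as in Theorem \ref{th-general}. In this section $C$ denotes positive constants depending only on $n$, $K$, $i_0$ and $\Lambda$. We set
\[
\delta=\tfrac12\min\{i_0,K^{-1/2}\},\qquad L=e^\Lambda .
\]
Since $|\bn f|$ grows at most linearly, the flow $\Phi_t$ of $-\bn f$ on $M$ exists for all $t\in\mathbb R$. The Hessian bound and Gronwall's inequality give $\|d\Phi_t\|\le e^{\Lambda|t|}$. Applying this to $\Phi_t$ and $\Phi_{-t}$, we have
\begin{equation}\label{bilip}
L^{-1}d_M(x,y)\le d_M(\Phi_tx,\Phi_ty)\le L\,d_M(x,y),\qquad 0\le t\le1 .
\end{equation}

The vectors $\bH$ and $(\bn f)^\perp$ may be unbounded. We first dispose of them by completing a square.

\begin{lemma}\label{lem-square}
For $0\le w\in C_0^\infty(M)$ and $u=w^2$, define on $\Sigma$
\[
Q(u)=\tr_\Sigma\bn^2u+\langle\bn f,\bn u\rangle+4|(\bn w)^\perp|^2 .
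\]
Then $\int_\Sigma Q(u)\ge-C\int_\Sigma u$.
\end{lemma}

\begin{proof}
Let $Y=\bn u+u\bn f$. Then $Y^\perp=wZ$, where $Z=2(\bn w)^\perp+w(\bn f)^\perp$. By \eqref{div},
\[
\dv(Y^\top)=\tr_\Sigma\bn^2u+u\tr_\Sigma\bn^2f+\langle\nabla f,\nabla u\rangle+w\langle\bH_f-(\bn f)^\perp,Z\rangle .
\]
Expanding $|Z|^2$ shows that
\[
\langle\nabla f,\nabla u\rangle-w\langle(\bn f)^\perp,Z\rangle=\langle\bn f,\bn u\rangle+4|(\bn w)^\perp|^2-|Z|^2 .
\]
Therefore
\begin{align*}
\dv(Y^\top)&=Q(u)+u\tr_\Sigma\bn^2f+w\langle\bH_f,Z\rangle-|Z|^2\\
&\le Q(u)+\big(n\Lambda+\tfrac14\Lambda^2\big)u .
\end{align*}
By properness $Y^\top$ has compact support in $\Sigma$, so the left side has integral zero.
\end{proof}

We apply the lemma to a Gaussian whose center follows the flow. Note that the center need not stay on $\Sigma$.

\begin{prop}\label{prop-ball}
There is $\kappa=\kappa(n,K,i_0,\Lambda)>0$ such that, for every $x\in\Sigma$,
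\[
\int_0^1\Vol\big(B^M_\delta(\Phi_tx)\cap\Sigma\big)\,dt\ge\kappa .
\]
\end{prop}

\begin{proof}
Denote the integrand by $v(t)$. Put $q(y,t)=\frac14d_M(y,\Phi_tx)^2$ and $q_0=\delta^2/4$. Near the set $\{q\le q_0\}$ the function $q$ is smooth and $|\bn q|^2=q$. On this set the Hessian comparison theorem gives, with $\theta=2\sqrt{Kq}\le\frac12$,
\[
\bn^2q\ge\tfrac12\,\theta\cot\theta\;\bg\ge\big(\tfrac12-Kq\big)\bg .
\]
If $\xi:[0,1]\to M$ is the minimizing geodesic from $\Phi_tx$ to $y$, the first variation formula gives
\begin{align*}
\partial_tq-\langle\bn f,\bn q\rangle
&=\tfrac12\langle\bn f,\xi'(0)\rangle-\tfrac12\langle\bn f,\xi'(1)\rangle\\
&=-\tfrac12\int_0^1\bn^2f(\xi',\xi')\le2\Lambda q .
\end{align*}
Thus, with $A=2\Lambda+nK$, at the points of $\Sigma$ where $q\le q_0$ we have
\begin{equation}\label{q-ineq}
\partial_tq-\langle\bn f,\bn q\rangle-\tr_\Sigma\bn^2q\le Aq-\tfrac n2 .
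\end{equation}

Let $\tau(t)=(e^{At}-1)/A$, so that $\tau'=1+A\tau$. Fix a smooth nonincreasing function $\chi$ which equals $1$ on $[0,q_0/2]$ and $0$ on $[q_0,\infty)$. For $0<t\le1$ define
\[
W(q,t)=\chi(q)\,\tau^{-n/4}e^{-q/(2\tau)},\qquad U=W^2,\qquad u(y,t)=U(q(y,t),t).
\]
Since $U_q\le0$, the chain rule and \eqref{q-ineq} give
\begin{equation}\label{u-ineq}
\partial_tu-Q(u)\ge U_t+\big(Aq-\tfrac n2\big)U_q-U_{qq}|\nabla q|^2-4W_q^2\,|(\bn q)^\perp|^2 .
\end{equation}
Where $q\le q_0/2$ we have $U_q=-U/\tau$ and $U_{qq}=4W_q^2=U/\tau^2$. As $|\nabla q|^2+|(\bn q)^\perp|^2=q$, the right side of \eqref{u-ineq} there equals
\[
\Big[(1+A\tau)\Big(\frac q{\tau^2}-\frac n{2\tau}\Big)-\frac{Aq}\tau+\frac n{2\tau}-\frac q{\tau^2}\Big]u=-\frac{nA}2\,u .
\]
Where $q_0/2\le q\le q_0$ it is at least $-C$, because the factor $e^{-q/\tau}\le e^{-q_0/(2\tau)}$ absorbs all the negative powers of $\tau$. Where $q>q_0$, $u$ vanishes. By Lemma \ref{lem-square}, the function $I(t)=\int_\Sigma u(\cdot,t)$ therefore satisfies
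\begin{equation}\label{I-ineq}
I'\ge-CI-Cv\qquad\text{on }(0,1].
\end{equation}

As $t\to0$, $d_M(x,\Phi_tx)=O(t)=o(\sqrt\tau)$. So for small $t$, depending on $x$, we have $q\le\tau\le q_0/2$ on the intrinsic ball of $\Sigma$ with center $x$ and radius $\sqrt\tau$. On that ball $u\ge e^{-1}\tau^{-n/2}$. Hence $\liminf_{t\to0}I(t)\ge\omega_n/e$, where $\omega_n$ is the volume of the unit ball of $\mathbb R^n$. Integrating \eqref{I-ineq}, we get
\[
\frac{\omega_n}e\le CI(t)+C\int_0^1v,\qquad 0<t\le1 .
\]
For $t\ge\frac12$ we have $\tau\ge\frac12$, and so $I(t)\le2^{n/2}v(t)$. Averaging over $t\in[\frac12,1]$ gives $\omega_n/e\le C\int_0^1v$.
\end{proof}

It remains to count balls.

\begin{proof}[Proof of Theorem \ref{th-general}]
Fix $x_0\in\Sigma$ and let $r_1=\delta+\max_{0\le t\le1}d_M(p,\Phi_tx_0)$. Since $\Sigma$ is connected, noncompact and properly immersed, it contains points $x_j$ with $d_M(x_0,x_j)=3L\delta j$ for $j=1,2,\dots$. By \eqref{bilip}, for each $t\in[0,1]$ the balls $B^M_\delta(\Phi_tx_j)$, $j\ge0$, are pairwise disjoint, and those with $3L^2\delta j\le r-r_1$ lie in $B^M_r(p)$. Summing the inequality of Proposition \ref{prop-ball} over these $j$, we find for $r\ge2r_1$
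\[
\Vol(B^M_r(p)\cap\Sigma)\ge\kappa\,\frac{r-r_1}{3L^2\delta}\ge\frac{\kappa}{6L^2\delta}\,r .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-lower}]
The eigenvalues of $\overline{Ric}$ are at most $(m-1)K$, and their sum $\bR$ is nonnegative. Each of them is therefore at least $-(m-1)^2K$. So $\bn^2f=\frac12\bg-\overline{Ric}$ is bounded, and Theorem \ref{th-general} applies.
\end{proof}

\end{document}
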